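# Flat limit of AdS/CFT beyond geodesics: an exact antipodal law for radiating sources and the matching at spatial infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field of a charge on an AdS geodesic is invariant under the antipodal map, and this invariance has been used to obtain flat space antipodal matching. The invariance fails for radiating fields. We derive the exact law that replaces it, for Maxwell fields and linearized gravity in AdS$_{d+1}$, $d\ge3$, with any conserved source and any free radiation. It relates the boundary data at two antipodal points through an integral of the source over the light cone joining them. In the flat limit of AdS$_4$, the law gives the matching of the electric field and of the linearized mass aspect at spatial infinity, for processes with radiation and memory. For charges interacting through their Coulomb fields, it gives the classical logarithmic soft photon theorem in closed form at finite AdS radius.

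## 1 Introduction

A scattering process in flat space can be placed at the center of a large anti-de Sitter (AdS) space of radius $L$. Its radiation meets the boundary in two fringes of width $O(1/L)$ around the global times $\tau=\pm\pi/2$, which play the role of $\mathscr I^\pm$. One would like to recover the infrared structure of flat space from these fringes. The basic statement to recover is the antipodal matching condition

$$
\lim_{r\to\infty} r^2F_{ru}(n)\big|_{\mathscr I^+_-}=\lim_{r\to\infty} r^2F_{rv}(-n)\big|_{\mathscr I^-_+},\qquad n\in S^2 .\tag{1.1}
$$

This condition underlies the relation between soft theorems and asymptotic symmetries [1]. It was derived in flat space by Herdegen [2]; see [3] for later treatments and for gravity.

Duary and Upadhyay [4], building on [5], proposed an AdS origin for (1.1). They showed that the field of a charge on a timelike geodesic of AdS$_4$ is invariant under the antipodal map

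$$
\mathcal A:\quad \tau\to\tau-\pi,\qquad n\to-n ,
$$

and that its values on the two fringes reproduce (1.1). Duary [6] later gave a covariant closed form of this field. Both works concern freely moving charges, which neither scatter nor radiate.

The restriction matters. Coulomb fields are even under $\mathcal A$, but free radiation in AdS$_4$ is odd. Moreover, $\mathcal A$ relates retarded time $u$ to advanced time $v=u$, whereas (1.1) relates $u=-\infty$ to $v=+\infty$. In this paper we remove the restriction and obtain three results.

**An exact law.** Let $j$ be the boundary current of a Maxwell field, or the boundary stress tensor of a linearized gravitational field, with conserved bulk source $J$. Every solution with reflecting boundary conditions obeys

$$
j-(-1)^d\mathcal A^*j=R[J].
$$

Here $R[J](P)$ is an explicit integral of $J$ over the past light cone of the boundary point $P$. There is no dependence on initial data and no sum over reflections.

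**Matching for radiating fields.** In AdS$_4$, the fringe data equal twice the data at null infinity, up to a time-independent function that we determine. With this dictionary, the law implies (1.1) and its gravitational counterpart. Incoming radiation and memory are allowed, and so are Coulomb tails in the electromagnetic case.

**The logarithmic soft theorem at finite radius.** For interacting charges we compute $R[J]$ to first order in the Coulomb deflection, without expanding in $1/L$. The flat limit is the $1/u$ tail of Laddha, Saha, Sahoo and Sen [7].

Several ingredients are known. The antipodal parity of free fields follows from their normal modes [8]. Bulk-to-boundary propagators supported on the light cone appear in [9], and were applied to accelerated sources in the Poincaré patch in [10].

The closest recent results are those of Lowe and collaborators. Lowe and Yang [11] showed that the electric quadrupole ringing caused by a source in AdS$_4$ is cancelled by repeating the source after a time $\pi$; this is a special consequence of the law above. Lowe, Wang and Yang [12] related boundary and Bondi data for vacuum wave packets, including the factor of two, and applied the matching condition at fixed infrared cutoff. The leading soft photon theorem was obtained from AdS in [5], and its first curvature correction in [13].

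The flat space statements that we reach are thus known. To our knowledge, the general sourced law, the derivation of matching from it, and the finite-radius logarithmic formula are new.

### 1.1 Organization of the paper

In §2 we fix the geometry and the boundary data. In §3 we derive the exact law and apply it to point sources and to memory. In §4 we take the flat limit and derive the matching at spatial infinity. In §5 we treat interacting charges. We conclude in §6.

## 2 Global AdS, the antipodal map and boundary data

In this section we describe the light cone of a boundary point and the Green identity that we will use.

AdS$_{d+1}$ is the universal cover of $X\cdot X=-L^2$ in signature $(-,-,+,\dots,+)$. Bulk and boundary points are

$$
X=\frac{L}{\cos\rho}(\cos\tau,\sin\tau,n\sin\rho)\equiv(W,t,\vec x),\qquad P=(\cos\tau_P,\sin\tau_P,n_P).
$$

The metric is $L^2\sec^2\!\rho\,(-d\tau^2+d\rho^2+\sin^2\!\rho\,d\Omega^2)$, and $r=|\vec x|=L\tan\rho$. The flat limit is $L\to\infty$ at fixed $x^\mu=(t,\vec x)$, near $\tau=0$. The map $\mathcal A$ acts as $X\to-X$ and $P\to-P$.

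The null hypersurface

$$
H_P=\{P\cdot X=0,\ \ 0<\tau_P-\tau<\pi\}
$$

is both the past light cone of $P$ and the future light cone of $\mathcal AP$. The function $P\cdot X$ is positive at $\tau=\tau_P-\pi$ and negative at $\tau=\tau_P$, and on $H_P$ the vector $P$ is future directed. Hence a timelike worldline defined for all $\tau$ crosses $H_P$ exactly once, with $P\cdot X$ decreasing.

We treat two fields together, labelled by their spin $s$.

- For $s=1$, $\nabla_MF^{MN}=-J^N$, and the components of $F$ tangent to the boundary vanish there. The boundary current is $j^i=-\lim\sqrt{-g}\,F^{\rho i}$, per unit volume of $\mathbb R\times S^{d-1}$.
- For $s=2$, the linearized Einstein equations hold with conserved stress tensor $J^{MN}$ and fixed boundary metric. Then $j^{ij}$ is the perturbation of the holographic stress tensor, which is conserved and traceless.

We write $\sigma=j^\tau$ or $j^{\tau\tau}$, normalized so that $\int\sigma\,d\Omega$ is the charge or the energy. Sources stay away from the boundary during any finite time interval, and fields have the usual Fefferman–Graham expansion. Point sources and sharp collisions are included by smoothing, since the equations are linear.

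Set $L=1$ until §3.3. Let $A$ be a source-free potential or metric perturbation that vanishes at early and late times and has boundary value $a$. Then

$$
\int_{\partial \mathrm{AdS}}j\cdot a=\int_{\mathrm{AdS}}J\cdot A .\tag{2.1}
$$

For $s=1$, write $F=d\hat A$ and integrate

$$
\nabla_M\big(F^{MN}A_N-(dA)^{MN}\hat A_N\big)=-J\cdot A .
$$

The first boundary term is $-\int j\cdot a$. At coordinate distance $z$ from the boundary, the second is $O(z^{3-d}z^{d-2})$ and vanishes.

For $s=2$ the same argument uses the gravitational symplectic current. Its boundary flux pairs the stress tensor of each perturbation with the boundary metric of the other [14]. Only $A$ changes the boundary metric, which gives (2.1).

## 3 An exact antipodal law in AdS

In this section we construct a solution supported on the single cone $H_P$ and insert it in (2.1).

### 3.1 A propagator without reflections

For a boundary polarization $\epsilon^i$ at $P$, put

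$$
Z=\epsilon^i\partial_iP,\qquad p=P\cdot X,\qquad \zeta=Z\cdot X,\qquad N=d-2+2s .
$$

For $s=2$, $\epsilon^i\epsilon^j$ stands for any traceless symmetric tensor. In Poincaré coordinates $(z,y)$, with $P$ at $y'$,

$$
w\equiv-2p=\frac{z^2+(y-y')^2}{z},\qquad \zeta=\frac{\epsilon\cdot(y-y')}{z}.
$$

The Euclidean solutions with boundary value $\epsilon^s\delta^d(y-y')$ are [15, 16]

$$
\mu_s\,w^{-N}(w\,d\zeta-\zeta\,dw)^s,\qquad \mu_1=\frac{\Gamma(d)}{2\pi^{d/2}\Gamma(d/2)},\qquad \mu_2=\frac{2(d+1)}{d-1}\mu_1 .
$$

Wick rotation replaces $w^{-N}$ by $i(w+i0)^{-N}$. The two Wightman prescriptions $w\pm i0\,\mathrm{sgn}(y^0-y'^0)$ give normalizable solutions. Subtracting one or the other leaves the boundary value unchanged and produces the advanced or the retarded solution. Now

$$
i\big[(w+i0)^{-N}-(w-i0)^{-N}\big]=\frac{2\pi(-1)^{N-1}}{(N-1)!}\,\delta^{(N-1)}(w).
$$

So both solutions are given by the same expression,

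$$
K=\kappa_s\,\delta^{(N-1)}(p)\,(\zeta\,dp-p\,d\zeta)^s,\qquad 
\kappa_1=\frac{2^{1-d}\pi^{1-d/2}}{\Gamma(d/2)},\qquad \kappa_2=\frac{\kappa_1}{d(d-1)},\tag{3.1}
$$

restricted to the past cone or to the future cone of $P$ respectively. The expression is covariant, so this holds in any Poincaré patch whose boundary contains $P$.

In global AdS, let $K_P$ be (3.1) restricted to $H_P$. Consider the two Poincaré patches

$$
\sin(\tau_P-\tau)\pm\sin\rho\;n\cdot n_P>0 .
$$

On $H_P$ we have $\sin\rho\,n\cdot n_P=\cos(\tau_P-\tau)$. The first patch therefore contains $P$ and the part of $H_P$ with $\tau_P-\tau<3\pi/4$. The second contains $\mathcal AP$ and the part with $\tau_P-\tau>\pi/4$. Together they cover the closure of $H_P$, including its boundary points.

In the first patch, $K_P$ is the advanced solution sourced at $P$. At $\mathcal AP$, the transported polarization corresponds to $(P,Z)\to(-P,-Z)$. This leaves $\zeta\,dp-p\,d\zeta$ unchanged and multiplies $\delta^{(N-1)}(p)$ by $(-1)^{N-1}=-(-1)^d$. In the second patch, $K_P$ is therefore $-(-1)^d$ times the retarded solution sourced at $\mathcal AP$.

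### 3.2 The law

Smear $K_P$ over $P$ with a smooth polarization $a$ of small support. By §3.1, the result is a source-free solution with boundary value $a-(-1)^d\mathcal A_*a$. It vanishes outside a finite time interval, so (2.1) applies. Since $a$ is arbitrary, we obtain our first result.

**Exact antipodal law.** *For $d\ge3$ and $s=1,2$, every solution described in §2 satisfies*

$$
\boxed{\;\big[j-(-1)^d\mathcal A^*j\big](P)\cdot\epsilon^s=R[J]\equiv\kappa_s\int_{\mathrm{AdS}} \delta^{(d-3+2s)}(p)\;J\cdot(\zeta\,dp-p\,d\zeta)^s\;}\tag{3.2}
$$

*where the delta function is restricted to $H_P$.*

We did not use an equation of motion for the source. For $s=1$, the law therefore holds also when $J$ is the current of matter that interacts with $F$.

### 3.3 Point sources

We first check signs and normalizations on a particle at rest at the center. Take $\tau_P=\pi/2$ and $\epsilon=\partial_\tau$. On the worldline, $p=-\sin\tau$, $\zeta=\cos\tau$ and $\zeta\,dp-p\,d\zeta=-d\tau$. For $s=2$, removing the trace supplies a factor $1-1/d$. The remaining integral is

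$$
\int\frac{\delta^{(N-1)}(p)\,dp}{\sqrt{1-p^2}}=\begin{cases}\big((N-2)!!\big)^2,& d\text{ odd},\\ 0,& d\text{ even}.\end{cases}
$$

For odd $d$,

$$
\kappa_1\big((d-2)!!\big)^2=\kappa_2\Big(1-\frac1d\Big)(d!!)^2=\frac{2}{\mathrm{vol}(S^{d-1})}.
$$

Acting with isometries, we find for any geodesic

$$
R=2j_{\rm Coul}\quad(d\text{ odd}),\qquad R=0\quad(d\text{ even}),\tag{3.3}
$$

where $j_{\rm Coul}$ belongs to the boosted static field. This agrees with (3.2), because $\mathcal A^*j_{\rm Coul}=j_{\rm Coul}$. The case $d=3$, $s=1$ is that of [4, 6].

Now let a charge $q$ follow an arbitrary timelike worldline. Up to an exact form,

$$
\delta^{(d-1)}(p)(\zeta\,dp-p\,d\zeta)=(d-2)\,\delta^{(d-2)}(p)\,d\zeta .
$$

Near the crossing point we may use the decreasing function $p$ as the worldline parameter. Restoring $L$,

$$
R=(-1)^{d-1}(d-2)\,\kappa_1\,qL^{d-2}\,\frac{d^{d-1}\zeta}{dp^{d-1}}\bigg|_{p=0}.
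$$

In AdS$_4$ this is

$$
R=\frac{qL}{2\pi}\int\delta'(p)\,d\zeta=\frac{qL}{2\pi}\,\frac{d^2\zeta}{dp^2}\bigg|_{p=0}.\tag{3.4}
$$

### 3.4 Memory and antipodally symmetric fields

**Memory.** Suppose the particles follow geodesics outside a compact interaction region, and that at early times the field is the sum of their Coulomb fields. Let $j_{\rm in}$ and $j_{\rm out}$ be the Coulomb data of the incoming and outgoing geodesics. Choose $P$ so that the interaction region lies between $H_{\mathcal AP}$ and $H_P$. By causality, $j=j_{\rm in}$ at $\mathcal AP$. Then (3.2) and (3.3) give

$$
j(P)=\begin{cases}2j_{\rm out}-j_{\rm in},& d\text{ odd},\\ j_{\rm in},& d\text{ even}.\end{cases}\tag{3.5}
$$

This is exact in $L$ and independent of the details of the interaction. For even $d$, the boundary data keep no record of the collision between pulses, as seen for AdS$_5$ in [17]. For other treatments of memory in AdS, see [11, 18].

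**Symmetric fields.** *A Maxwell field in AdS$_4$ with $\mathcal A^*F=F$ exists if and only if $\mathcal A^*J=J$. It is then unique, and $j=R[J]/2$.*

Necessity follows from Maxwell's equations. For the converse, note that a free field with $j=0$ vanishes, since each multipole obeys a wave equation in $(\tau,\rho)$ with zero Cauchy data at $\rho=\pi/2$. By (3.2), every free field is therefore odd under $\mathcal A$.

If $J$ is invariant and $F$ is any solution, then $(1-\mathcal A^*)F$ is free, so $(1+\mathcal A^*)(1-\mathcal A^*)F=0$. Hence $\frac12(1+\mathcal A^*)F$ is a symmetric solution. Two symmetric solutions differ by a field that is both even and odd, so they coincide. The value of $j$ follows from (3.2).

## 4 AdS origin of flat space antipodal matching for radiating fields

In this section we set $d=3$. We relate the fringe data to the data at null infinity and then apply (3.2).

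### 4.1 The bulk field in terms of boundary data

Define

$$
\Pi=r^2E_r\quad(s=1),\qquad \Pi=-\frac{r^3\mathcal E_{rr}}{8\pi G}\quad(s=2).
$$

Here $E_i$ is the electric field and $\mathcal E_{ij}$ the electric part of the Weyl tensor, both in the static orthonormal frame. The boundary value of $\Pi$ is $\sigma$; for gravity see [19]. At null infinity of flat space, $\Pi$ gives $\lim r^2F_{ru}$, or the covariant mass aspect divided by $4\pi G$.

In flat space, $x^iE_i$ and $x^ix^j\mathcal E_{ij}$ obey the wave equation, with a source made from $J$ and its derivatives. Indeed, in vacuum $E_i$ and $\mathcal E_{ij}$ are divergence-free solutions of the wave equation, and $\mathcal E_{ij}$ is traceless. Maxwell's equations and the linearized Bianchi identity are conformally covariant. In the coordinates

$$
\tilde x^\mu=\frac{2x^\mu}{1+W/L},\qquad ds^2=\frac{d\tilde x\cdot d\tilde x}{(1-\tilde x^2/4L^2)^2},\qquad W>-L,\tag{4.1}
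$$

AdS is conformally flat, and the rescaling preserves $\Pi$. Time translates of this chart cover AdS. It follows that $\chi=\Pi/\sin\rho$ obeys

$$
(\Box-1)\chi=-S
$$

on the half $\rho<\pi/2$ of the Einstein universe $\mathbb R\times S^3$, with $S$ local in $J$.

The boundary condition is $\partial_\rho\chi=0$. To see this, use the constraint $\nabla^iE_i=0$ or $\nabla^i\mathcal E_{ij}=0$ on $S^3$. It expresses $\partial_\rho\Pi$ through the angular divergence of $E_A$ or of the rescaled $\mathcal E_{A\rho}$. The former vanishes on the boundary by assumption. The latter is a component of the Weyl tensor with one normal index, and it vanishes because the boundary is conformally flat [19].

Let $\Delta=\tau-\tau'$, and let $\psi$ be the distance on $S^3$. For $0<\Delta<\pi$, the retarded Green function is

$$
\mathcal G=\frac{\delta(\cos\Delta-\cos\psi)}{4\pi},\qquad \cos\psi=\cos\rho\cos\rho'+\sin\rho\sin\rho'\,n\cdot n' .
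$$

This cone leaves the hemisphere before it refocuses. Green's theorem gives $\chi=\int\mathcal GS-\int_\partial\sigma\,\partial_{\rho'}\mathcal G$, and on the boundary

$$
\partial_{\rho'}\mathcal G=\frac{\cos\rho}{4\pi}\,\delta'(\cos\Delta-\sin\rho\,n\cdot n').
$$

Doing the $\tau'$ integral, and repeating with the advanced function, we get the Kirchhoff formulas

$$
\Pi=\Pi_{\rm ret/adv}\pm\frac{\sin\rho\cos\rho}{4\pi}\int d\Omega'\,\frac1{\sin\Delta}\,\partial_{\tau'}\!\left(\frac{\sigma(\tau',n')}{\sin\Delta}\right)\bigg|_{\cos\Delta=\sin\rho\,n\cdot n'} .\tag{4.2}
$$

The upper sign goes with $0<\Delta<\pi$ and the lower with $-\pi<\Delta<0$. The first term is $\sin\rho\int\mathcal GS$, and it involves the source only on the unreflected light cone. Source-free reconstruction formulas on light-cone cuts are known; see [11] and references there.

### 4.2 Scattering processes and the flat limit of the law

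We consider a family of AdS solutions labelled by $L$, with two properties.

**(a) Sources.** For $s=1$ there are finitely many charges. Their worldlines converge smoothly, on bounded sets, to timelike worldlines in flat space. The limiting velocities tend to values $\vec\beta_{\rm in/out}$ of norm less than one, and

$$
d^k\vec\beta/dt^k=O(|t|^{-k-\alpha}),\qquad k=1,2,
$$

for some $\alpha>0$. Coulomb scattering has $\alpha=1$.

For $s=2$ the conserved stress tensor converges as a distribution. Outside a fixed bounded set, it consists of finitely many masses on geodesics that converge to straight timelike lines. By linearity, smooth averages of such sources are also allowed.

**(b) Fringe data.** The limits

$$
\sigma_+(u,n)=\lim_{L\to\infty}\sigma\Big(\frac\pi2+\frac uL,n\Big),\qquad \sigma_-(v,n)=\lim_{L\to\infty}\sigma\Big(-\frac\pi2+\frac vL,n\Big)
$$

exist locally uniformly, together with their first derivatives in $u$ and $v$. The functions $\sup_n|\partial\sigma_\pm|$ are integrable in time.

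We assume nothing about the boundary region between the fringes, or about the flat field near spatial infinity.

Write $g_i$ for the charge or mass of a particle, and define

$$
C_{\rm in/out}(n)=\sum_{i\in\rm in/out}\frac{g_i}{4\pi\,[\gamma_i(1-\vec\beta_i\cdot n)]^{s+1}} .
$$

For uniformly moving particles in flat space, $\Pi$ equals $C(n)$ on $\mathscr I^+$ and $C(-n)$ on $\mathscr I^-$. We now show that the time component of (3.2) becomes

$$
\sigma_+(u,n)+\sigma_-(u,-n)=2\Lambda(u,n),\qquad \Lambda(\mp\infty,n)=C_{\rm in/out}(n).\tag{4.3}
$$

For $s=1$, put $\tau_P=\pi/2+u/L$ and $Z=\partial_\tau P$. Then

$$
p=W\sin\frac uL-t\cos\frac uL+\vec x\cdot n,\qquad \zeta=W\cos\frac uL+t\sin\frac uL ,
$$

with $W=\sqrt{L^2+r^2-t^2}$. As $L\to\infty$,

$$
p\to u-t+\vec x\cdot n,\qquad 2L(\zeta-L)\to r^2-(t-u)^2=|\vec x_\perp|^2+2p\,\vec x\cdot n-p^2 ,
$$

where $\vec x_\perp$ is orthogonal to $n$. Let a prime denote the derivative with respect to $t-\vec x\cdot n$ along the worldline. In the limit it equals $-d/dp$, and $\vec x\,'=\vec\beta/(1-\vec\beta\cdot n)$. Since $\sigma=-j_\tau$, eq. (3.4) gives

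$$
\begin{aligned}
\Lambda&=\sum_i\frac{q_i}{4\pi}\Big[1+2n\cdot\vec x\,'-|\vec x_\perp'|^2-\vec x_\perp\cdot\vec x_\perp''\Big]_i\\
&=\sum_i\frac{q_i}{4\pi}\Big[\frac1{\gamma^2(1-\vec\beta\cdot n)^2}-\vec x_\perp\cdot\vec x_\perp''\Big]_i ,
\end{aligned}\tag{4.4}
$$

evaluated at $t-\vec x\cdot n=u$. The last term is $O(|u|^{-\alpha})$, which proves (4.3). Also $\partial_u\Lambda=O(|u|^{-1-\alpha})$, so for $s=1$ it is enough to assume (b) on the past fringe.

For $s=2$, fix a sufficiently large $|u|$. For large $L$ the cone $H_P$ meets only the geodesics, so (3.3) applies. Each geodesic comes from the central one by a boost and a translation, and the translation tends to the identity of $SO(3,2)$ as $L\to\infty$. The boost preserves the sphere $\tau=\pi/2$ and acts on it with conformal factor $\gamma(1-\vec\beta\cdot n)$. The energy density has weight three, so (4.3) follows.

### 4.3 Mapping of the fringes to null infinity

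Take $L\to\infty$ in (4.2) at fixed $x^\mu$. The two cuts lie in the fringes, at $v=t+\vec x\cdot n'$ and $u=t-\vec x\cdot n'$. We have $L\sin\rho\to r$ and $\sin^2\Delta\to1$, while $\partial_{\tau'}$ is $L\partial_v$ or $L\partial_u$.

Each worldline crosses each of the two cones once, within a bounded region. By (a) and (4.1), $\Pi_{\rm ret/adv}$ therefore tend to the corresponding flat space integrals. So $\Pi$ has a flat limit, given by

$$
\begin{aligned}
\Pi&=\Pi_{\rm ret}+\frac r{4\pi}\int d\Omega'\,\partial_v\sigma_-(t+\vec x\cdot n',n')\\
&=\Pi_{\rm adv}-\frac r{4\pi}\int d\Omega'\,\partial_u\sigma_+(t-\vec x\cdot n',n').
\end{aligned}\tag{4.5}
$$

We evaluate the first line on $\mathscr I^-$ by setting $t=v-r$ and sending $r\to\infty$. Change the polar variable to $y=r(1-n\cdot n')$, so that $r\,d\Omega'=dy\,d\phi$. At fixed $y$ we have $n'\to n$. By (b) and dominated convergence, the integral term tends to

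$$
\frac12\int_0^\infty dy\,\partial_v\sigma_-(v-y,n)=\frac12\big[\sigma_-(v,n)-\sigma_-(-\infty,n)\big].
$$

Next, $\Pi_{\rm ret}$ agrees with the $\Pi$ of the ordinary retarded field. For $s=1$ this is the Liénard–Wiechert field. For $s=2$ only the early straight lines contribute near $\mathscr I^-$, so we may use their boosted Schwarzschild fields. In either case, consider the sphere where a fixed past light cone meets $t=-T$. On it, the ordinary field has $\Pi/r=O(1/T)$ with first derivatives $O(1/T^2)$. Its Kirchhoff surface term vanishes as $T\to\infty$, leaving the retarded integral.

Near $\mathscr I^-$ the retarded time is of order $-r$. The velocity part of the field is the Coulomb field of the tangent line to the worldline. That line has velocity $\vec\beta_{\rm in}+o(1)$ and passes within $o(r)$ of the origin. The acceleration part contributes $O(r^{-\alpha})$ to $\Pi$. Hence $\Pi_{\rm ret}\to C_{\rm in}(-n)$.

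The time-reversed argument applies to the second line of (4.5). The values $\Pi_\pm$ on $\mathscr I^\pm$ are therefore

$$
\boxed{\begin{aligned}
\Pi_-(v,n)&=C_{\rm in}(-n)+\tfrac12\big[\sigma_-(v,n)-\sigma_-(-\infty,n)\big],\\
\Pi_+(u,n)&=C_{\rm out}(n)+\tfrac12\big[\sigma_+(u,n)-\sigma_+(+\infty,n)\big].
\end{aligned}}\tag{4.6}
$$

The factor $\frac12$ appears because the boundary sees both the incident and the reflected wave. For the Coulomb fields of [4, 6], the brackets vanish and $\Pi_\pm=\sigma_\pm$.

### 4.4 Antipodal matching condition

Each line of (4.6) involves one fringe only, and the exact law joins them. Add the two lines at $(v,-n)=(u,-n)$ and $(u,n)$, and use (4.3) at $u$ and at $+\infty$. This gives

$$
\Pi_+(u,n)=\Lambda(u,n)-\Pi_-(u,-n)+\Pi_-(+\infty,-n).\tag{4.7}
$$

As $u\to-\infty$, both $\Lambda(u,n)$ and $\Pi_-(u,-n)$ tend to $C_{\rm in}(n)$, and they cancel. This is our second result.

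**Matching at spatial infinity.** *For every family of AdS$_4$ solutions satisfying (a) and (b), with $s=1$ or $2$, the field $\Pi$ has a flat limit. Its data at null infinity are (4.6), and they obey*

$$
\boxed{\;\Pi_+(-\infty,n)=\Pi_-(+\infty,-n).\;}\tag{4.8}
$$

For $s=1$ this is (1.1). For $s=2$ it is the matching of the linearized mass aspect. The step from (4.7) to (4.8) follows Herdegen's flat space argument [2]. Here (4.7) arises as the limit of an identity that holds at every $L$.

## 5 Interacting charges: the logarithmic soft theorem at finite AdS radius

In this section we evaluate $R=j+\mathcal A^*j$ in AdS$_4$ for charges that collide at the origin. Free radiation drops out of this combination. We perturb around geodesics through the origin, to first order in their displacements and in the Coulomb force.

### 5.1 Trajectories

The unperturbed worldlines are $X=L(\cos\theta,V^\mu\sin\theta)$, with $V^2=-1$ and proper time $\lambda=L\theta$. Incoming charges have $-\pi<\theta<0$ and outgoing charges have $0<\theta<\pi$. Put $\eta=\mathrm{sgn}\,\theta$, and assume that the velocities within each set are distinct. At this order, we take the field before the collision to be the sum of the incoming Coulomb fields.

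In the coordinates (4.1), these worldlines are straight and their Coulomb fields are the flat ones. The wavefront from the collision, once reflected by the boundary, is the surface $W=-L$. So the flat solution holds throughout $W>-L$. In particular, each outgoing charge feels only the Coulomb fields of the other outgoing charges.

In the rest frame of charge $j$, charge $i$ moves radially with $r=L|\sin\theta|\,D_{ij}^{1/2}$, where $D_{ij}=(V_i\cdot V_j)^2-1$. The field $q_j/4\pi r^2$ is invariant under radial boosts. The acceleration of charge $i$ is thus $c_i/(L^2\sin^2\theta)$, with

$$
c_i=-\frac{\eta\,q_i}{4\pi m_i}\sum_{j\ne i}q_j\,\frac{V_j+(V_i\cdot V_j)V_i}{D_{ij}^{3/2}} .\tag{5.1}
$$

The sum runs over the same set, incoming or outgoing.

Write $X=(L\cos\theta,\,LV\sin\theta+\xi)$ with $V\cdot\xi=0$, and let a dot denote $d/d\theta$. The equation of motion is $\ddot\xi+\xi=c/\sin^2\theta$. After absorbing the homogeneous solution $\sin\theta$ into $V$, its general solution is

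$$
\xi=B\cos\theta-c,\qquad B(\theta)=b-c\,\ln\Big(\frac{2L}{\lambda_0}\Big|\tan\frac\theta2\Big|\Big).\tag{5.2}
$$

Here $b$ is a constant vector fixed by the collision, and $\lambda_0$ is a reference length. For $|\lambda|\ll L$, this is the logarithmic drift of flat space [7]. We will need

$$
\dot\xi=-B\sin\theta-c\cot\theta,\qquad \ddot\xi=-B\cos\theta+c\,(1+\csc^2\theta).\tag{5.3}
$$

### 5.2 The boundary current

Write $P=(\cos\tau,k)$ with $k=(\sin\tau,n)$. For $\cos\tau\neq0$ we may add a multiple of $P$ to $Z$ so that $Z=(0,\varepsilon)$, with $k\cdot\varepsilon=0$. This does not change (3.4).

Let $h=\sqrt{\cos^2\tau+(k\cdot V)^2}$. On the unperturbed worldline, $\zeta=L\,\varepsilon\cdot V\sin\theta$ and

$$
p=-Lh\sin(\theta-\theta_*),\qquad \sin\theta_*=-\frac{\cos\tau}h,\qquad\cos\theta_*=-\frac{k\cdot V}h .
$$

So $H_P$ meets the incoming charges for $|\tau|<\pi/2$ and the outgoing charges for $\pi/2<\tau<3\pi/2$. At zeroth order, (3.4) gives $2\pi R=q\cos\tau\,\varepsilon\cdot V/h^3$.

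The first variation of $\int\delta'(p)\,d\zeta$ is $\int\delta''(p)\,(k\cdot\xi\,d\zeta-\varepsilon\cdot\xi\,dp)$. This equals $L\int\delta''(p)f\,d\theta$, where

$$
f=(k\cdot\xi)(\varepsilon\cdot V)\cos\theta+h\,(\varepsilon\cdot\xi)\cos(\theta-\theta_*).
$$

Near $\vartheta=0$ we have $\delta''(\sin\vartheta)=\delta''(\vartheta)+\delta(\vartheta)$. The change in $2\pi R$ is therefore $q(\ddot f+f)/(Lh^3)$ at $\theta_*$. By (5.3),

$$
\begin{aligned}
(\ddot f+f)(\theta_*)={}&(\varepsilon\cdot V)\big[(3\sin^2\theta_*-1)\,k\cdot B+\cos\theta_*(3+\csc^2\theta_*)\,k\cdot c\big]\\
&+h\big[-\cos\theta_*\,\varepsilon\cdot B+(1+\csc^2\theta_*)\,\varepsilon\cdot c\big].
\end{aligned}
$$

Substituting $\theta_*$ gives our third result.

**Soft theorem at finite radius.** *To first order in $b_i$ and $c_i$,*

$$
\boxed{\begin{aligned}
(j+\mathcal A^*j)\cdot\epsilon=\sum_i\frac{q_i}{2\pi}\bigg\{&\frac{\cos\tau\;\varepsilon\cdot V}{h^3}
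+\frac1{Lh^3}\Big[(k\cdot V)(\varepsilon\cdot B)-\Big(1-\frac{3\cos^2\tau}{h^2}\Big)(k\cdot B)(\varepsilon\cdot V)\Big]\\
&+\frac1L\Big[\Big(\frac1{\cos^2\tau}+\frac1{h^2}\Big)\varepsilon\cdot c-\Big(\frac1{\cos^2\tau}+\frac3{h^2}\Big)\frac{(k\cdot V)(k\cdot c)(\varepsilon\cdot V)}{h^2}\Big]\bigg\}_i
\end{aligned}}\tag{5.4}
$$

*where*

$$
B_i=b_i-c_i\ln\frac{2L|\cos\tau|}{\lambda_0\,(h_i-k\cdot V_i)} .
$$

*The sum runs over incoming charges for $|\tau|<\pi/2$ and over outgoing charges for $\pi/2<\tau<3\pi/2$.*

The expansion applies where the charges are well separated, that is, where $L|\sin\theta_*|$ is large compared with $B$ and $c$.

The first term is the Coulomb current, and its jump at $\tau=\pi/2$ is the memory. The second contains the angular momentum $mB\wedge V$ familiar from the subleading soft factor. At fixed $\tau$, the displacement enters through $b-c\ln L$, so the AdS radius cuts off the infrared logarithm. The remaining terms depend only on the charges, masses and velocities.

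### 5.3 The flat limit

Put $\tau=\pi/2+u/L$ and $\varepsilon=(0,\vec e\,)$ with $\vec e\cdot n=0$. Then $\zeta=\vec e\cdot\vec x$, and for any worldlines (3.4) gives

$$
\frac R{2L}\to\sum_i\frac{q_i}{4\pi}\,\vec e\cdot\vec x_i''=\partial_u\mathsf A .
$$

Here $\mathsf A=\lim r\,\vec e\cdot\vec A_{\rm ret}$ is the flat space waveform.

In this limit $k\to(1,n)$ and $h\to-k\cdot V$, and $L$ drops out of $B$. After dividing (5.4) by $2L$, only the terms with $1/\cos^2\tau$ survive:

$$
\partial_u\mathsf A=\frac1{u^2}\sum_i\frac{q_i}{4\pi}\Big[\varepsilon\cdot c_i-\frac{(\varepsilon\cdot V_i)(k\cdot c_i)}{k\cdot V_i}\Big].
$$

Inserting (5.1) and integrating,

$$
\mathsf A(u)-\mathsf A(\pm\infty)=\frac1{|u|}\sum_{i\ne j}\frac{q_i^2q_j}{16\pi^2m_i}\,\frac{(k\cdot V_i)(\varepsilon\cdot V_j)-(k\cdot V_j)(\varepsilon\cdot V_i)}{(k\cdot V_i)\,D_{ij}^{3/2}} .
$$

The sum is over outgoing pairs for $u\to+\infty$ and over incoming pairs for $u\to-\infty$. This is the tail of the classical logarithmic soft photon theorem [7]. Equation (5.4) continues it to retarded times of order $L$.

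## 6 Conclusions and future directions

We have replaced the antipodal invariance of geodesic Liénard–Wiechert fields by the law (3.2), which holds for all solutions, for spins one and two, and in every dimension $d\ge3$. In AdS$_4$ its flat limit gives the matching condition (4.8) for radiating processes. For interacting charges it gives (5.4). Gravity was treated at linear order throughout, and (5.4) is first order in the deflection.

### A clarifying remark

**Why invariance under $\mathcal A$ is not the matching condition.** Kick a charge near the origin. Then steer it slowly, over a time of order $L$, so that its worldline is invariant under $\mathcal A$. The symmetric solution of §3.4 has $\sigma_+(u,n)=\sigma_-(u,-n)=\Lambda(u,n)$. Therefore

$$
\sigma_+(-\infty,n)-\sigma_-(+\infty,-n)=C_{\rm in}(n)-C_{\rm out}(n)\neq0 .
$$

The AdS field is exactly symmetric, yet its fringe data do not match across spatial infinity. The flat space data do match, once they are extracted by (4.6). Conversely, the solution (3.5) is not symmetric when there is memory, and its flat limit also obeys (4.8).

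### Future directions

**Nonlinear gravity.** Gravitational time delay prevents the light cone of $P$ from refocusing exactly at $\mathcal AP$. The resulting correction to (3.2) may give the logarithmic soft graviton theorem at finite radius.

**Higher dimensions.** The law holds for all $d\ge3$, but our flat limit used conformal invariance in four bulk dimensions. An extension of (4.6) would allow the two cases of (3.5) to be compared with flat space memory in even and odd dimensions.

## References

[1] A. Strominger, *Lectures on the infrared structure of gravity and gauge theory*, arXiv:1703.05448.

[2] A. Herdegen, J. Math. Phys. 36 (1995) 4044; *Asymptotic structure of electrodynamics revisited*, arXiv:1604.04170.

[3] M. Campiglia and R. Eyheralde, arXiv:1703.07884; C. Troessaert, arXiv:1704.06223; K. Prabhu, arXiv:1808.07863.

[4] S. Duary and S. Upadhyay, *Flat limit of AdS/CFT from AdS geodesics: scattering amplitudes and antipodal matching of Liénard-Wiechert fields*, arXiv:2411.08540.

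[5] E. Hijano and D. Neuenfeld, arXiv:2005.03667.

[6] S. Duary, *Liénard–Wiechert fields in AdS and flat-space antipodal matching from geodesic-centered Coulombic data*, arXiv:2607.05395.

[7] A. Laddha and A. Sen, arXiv:1804.09193; B. Sahoo and A. Sen, arXiv:1808.03288; A. P. Saha, B. Sahoo and A. Sen, arXiv:1912.06413.

[8] A. Ishibashi and R. M. Wald, hep-th/0402184; A. Hamilton, D. Kabat, G. Lifschytz and D. A. Lowe, hep-th/0606141.

[9] U. H. Danielsson, E. Keski-Vakkuri and M. Kruczenski, *Vacua, propagators, and holographic probes in AdS/CFT*, hep-th/9812007.

[10] Y. Hatta, E. Iancu, A. H. Mueller and D. N. Triantafyllopoulos, arXiv:1011.3763 and arXiv:1102.0232.

[11] D. A. Lowe and J. Yang, *Gravitational memory from AdS states in the flat-space limit*, arXiv:2610.41247.

[12] D. A. Lowe, Y. Wang and J. Yang, *BMS charges from the AdS$_4$ boundary stress tensor*, arXiv:2612.06194.

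[13] N. Banerjee, K. Fernandes and A. Mitra, arXiv:2209.06802.

[14] S. de Haro, K. Skenderis and S. N. Solodukhin, hep-th/0002230; G. Compère and D. Marolf, arXiv:0805.1902.

[15] D. Z. Freedman, S. D. Mathur, A. Matusis and L. Rastelli, hep-th/9804058.

[16] H. Liu and A. A. Tseytlin, hep-th/9804083.

[17] J. Polchinski, L. Susskind and N. Toumbas, hep-th/9903228.

[18] R. K. Mishra, A. Mohd and R. Sundrum, arXiv:1809.07331; C.-S. Chu and Y. Koyama, arXiv:1906.09361.

[19] A. Ashtekar and S. Das, hep-th/9911230; S. Hollands, A. Ishibashi and D. Marolf, hep-th/0503045.
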